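\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\nm}[2]{\mathsf{#1}_{#2}}
\newcommand{\pr}[4]{$\mathsf{#1}_{#2}\&\mathsf{#3}_{#4}$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[Steady-state bifurcations for three-cell networks]{A short proof of the classification of steady-state bifurcations for three-cell networks with asymmetric inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled cell network, asymmetric inputs, steady-state bifurcation, synchrony subspace}
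\subjclass[2020]{Primary: 34C23; Secondary: 37C10, 05C90}

\begin{document}

\begin{abstract}
Aguiar, Dias and Soares determined which synchrony subspaces support a generic steady-state bifurcation branch in the minimal three-cell networks with one, two or six asymmetric inputs. We give a short proof of their theorem. A count of fixed points shows that multiple eigenvalues persist in only three families of networks. In each family the equilibrium equations can be solved directly, by the Implicit Function Theorem and the Mean Value Theorem. The proof applies to every connected three-cell network, with any number of asymmetric inputs, and leaves no non-degeneracy hypothesis to be checked on the network.
\end{abstract}

\maketitle

\section{Introduction}

A coupled cell system is a system of differential equations whose form is prescribed by a directed graph, the network. We work in the setting of Stewart, Golubitsky and collaborators \cite{SGP03,GST05} and of Field \cite{F04}, with identical one-dimensional cells and asymmetric inputs: the edges come in $k$ types, and one edge of each type ends at each cell. The network forces certain subspaces, defined by equalities between cells, to be invariant. When a fully synchronous equilibrium bifurcates, each new branch of equilibria lies in a smallest such subspace, its synchrony. The problem is to say which synchronies occur generically.

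For three cells with at most two symmetric inputs, this was answered by Leite and Golubitsky \cite{LG06}. For asymmetric inputs, Aguiar, Dias and Soares enumerated the $53$ minimal connected three-cell networks with one, two or six inputs \cite{ADS20}, and then found the bifurcation diagram of each \cite[Theorem~5.6]{ADS}. Three networks with a defective eigenvalue had been analysed earlier by Nijholt, Rink and Sanders \cite{NRS17}, using hidden symmetries and center manifolds.

The proof in \cite{ADS} rests on three Lyapunov--Schmidt reductions, for simple, semisimple and defective eigenvalues. It also draws on B\'ezout's Theorem and on results from \cite{SG11,S17,ADS19}. The eigenvalue structure is computed network by network. The second and third reductions come with non-degeneracy hypotheses, which must then be verified on each network where they are used.

Here we reverse the order of the argument. We first identify all the networks that have a multiple eigenvalue, and only then solve the equations. These networks turn out to be so special that no reduction is needed.

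\subsection*{Details on the main results of the paper}

An input type is a map from the set of cells to itself, as in Rink and Sanders \cite{RS14}. For three cells, the discriminant of the two non-valency eigenvalues is a quadratic form whose coefficients are given by numbers of fixed points of these maps. From this we deduce, in Proposition~\ref{prop:types}, that the eigenvalues are generically simple outside three explicit families.

In the first family, two of the equations decouple. In the other two, a pair of cells receives the same inputs, so that at an equilibrium their states are zeros of one convex or concave function of a single variable. This gives the semisimple case by Rolle's Theorem, and the defective case by the remainder formula for linear interpolation.

The outcome is Theorem~\ref{thm:main}, which lists all the bifurcating equilibria for every connected three-cell network. The classification of \cite{ADS} is read off from it in Theorem~\ref{thm:case}. Theorem~\ref{thm:main} also removes the hypotheses from \cite[Theorem~4.6]{ADS}, and it covers three, four and five inputs, as was anticipated in \cite[Section~6]{ADS}.

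Several ingredients are known, and we prove them again to keep the paper self-contained. At a simple eigenvalue we use the rescaling of Crandall and Rabinowitz \cite{CR71}, together with the idea of Stewart and Golubitsky \cite{SG11} of obtaining finite determinacy from componentwise powers of the eigenvector. The multiple valency eigenvalue was treated, for any number of cells, in \cite{ADS19}. Dividing an equation by a factor that vanishes on a synchrony subspace is a standard device, applied in \cite{ADS} to the reduced equations. The two auxiliary theorems of \cite{ADS} on multiple eigenvalues in $n$-cell networks (Theorems~3.3 and~3.10 there) are neither used nor reproved.

\subsection*{Organization of the paper}

Section~\ref{sec:back} fixes the definitions, and Section~\ref{sec:simple} deals with simple eigenvalues. Section~\ref{sec:three} obtains the eigenvalues, lattices and bifurcation diagrams of all three-cell networks. Section~\ref{sec:case} specializes to the networks considered in \cite{ADS}.

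\section{Steady-state bifurcations for coupled cell networks}\label{sec:back}

\subsection{Networks and coupled cell systems}

A \emph{network} $\Nw$ with $n$ cells and $k$ asymmetric inputs is a list of maps $\sigma_1,\dots,\sigma_k$ from $\{1,\dots,n\}$ to itself, which we call its \emph{inputs}. The edge of type $l$ that ends at cell $i$ starts at cell $\sigma_l(i)$. The network is \emph{connected} if the underlying undirected graph is. We put $\sigma_0=\mathrm{id}$ and define the adjacency matrices $M_l$ by $(M_lx)_i=x_{\sigma_l(i)}$.

A smooth function $f(u_0;u_1,\dots,u_k;\lambda)$ defines the family of coupled cell systems $\dot x=g(x,\lambda)$ on $\R^n$, where
\[
g_i(x,\lambda)=f(x_i;x_{\sigma_1(i)},\dots,x_{\sigma_k(i)};\lambda).
\]
As in \cite{ADS}, we assume that $f(0;0;\lambda)\equiv0$. Equilibria with $x\ne0$ are called \emph{nontrivial}. We write $f_l$, $f_{lm}$, $f_{l\lambda}$ for the partial derivatives of $f$ at the origin with respect to $u_l$, $u_m$, $\lambda$. The Jacobian matrix at the origin is
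\[
J=f_0\Id+f_1M_1+\dots+f_kM_k .
\]

\subsection{Synchrony subspaces}

A \emph{synchrony subspace} is a subspace defined by equalities $x_i=x_j$ that is invariant under every $M_l$. It is then invariant under $g$, and it is closed under componentwise products. Intersections of synchrony subspaces are synchrony subspaces, so every vector lies in a smallest one. The line $\Delta_0$ spanned by $(1,\dots,1)$ and the whole space $\R^n$ are always synchrony subspaces.

For $n=3$ the only other candidates are the three planes $\Delta_m=\{x_i=x_j\}$, where $\{i,j,m\}=\{1,2,3\}$. An input $\sigma$ preserves $\Delta_m$ exactly when
\begin{equation}\label{eq:plane}
\sigma(i)=\sigma(j)\qquad\text{or}\qquad\{\sigma(i),\sigma(j)\}=\{i,j\}.
\end{equation}
A plane preserved by all the inputs is a \emph{synchrony plane}. We write a map of $\{1,2,3\}$ as the word $\sigma(1)\sigma(2)\sigma(3)$.

\begin{exam}
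The network with inputs $112$ and $333$ has the equations
\[
\dot x_1=f(x_1;x_1,x_3;\lambda),\qquad \dot x_2=f(x_2;x_1,x_3;\lambda),\qquad \dot x_3=f(x_3;x_2,x_3;\lambda).
\]
Its only synchrony plane is $\Delta_3$. \hfill$\Diamond$
\end{exam}

\subsection{Bifurcation problems}

A \emph{network eigenvalue} is a continuous function $\mu=f_0+\nu(f_1,\dots,f_k)$ whose value is always an eigenvalue of $J$. One example is the \emph{valency eigenvalue} $\upsilon=f_0+\dots+f_k$, with eigenvector $(1,\dots,1)$. Following \cite{ADS}, we let $\V_\mu$ be the set of functions $f$ such that $\mu=0$ and $(f_0,\dots,f_k)$ lies in the interior of $\mu^{-1}(\R)$. Thus the bifurcation condition only fixes $f_0$, while $(f_1,\dots,f_k)$ ranges over an open set.

A property holds for \emph{generic} $f\in\V_\mu$ if, for some $N$, it holds on an open dense subset of the Taylor polynomials of degree $N$ of the members of $\V_\mu$. In this paper, that subset is always given by finitely many inequalities on the derivatives of $f$.

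If $\sigma_l=\mathrm{id}$ for some $l\ge1$, we can delete this input by substituting $u_l=u_0$ in $f$. The substitution does not change $g$, and it is linear and onto on Taylor polynomials, so generic properties carry over. \emph{We therefore assume that no input is the identity.}

\begin{Def}
A \emph{bifurcation curve} is a smooth curve of equilibria $s\mapsto(x(s),\Lambda(s))$ through the origin at $s=0$, such that $x'(0)\ne0$ and $\Lambda$ is \emph{not flat}, that is, some derivative of $\Lambda$ at $0$ is nonzero. It has \emph{synchrony} $\Delta$ if, for every small $s\ne0$, the smallest synchrony subspace containing $x(s)$ is $\Delta$. In that case we say that $\Delta$ \emph{supports a branch}. \hfill$\Diamond$
\end{Def}

Since $\Lambda$ is not flat, it is strictly monotone on each side of $s=0$. So each half of a bifurcation curve is the graph of a continuous function $x=b(\lambda)$, which is a bifurcation branch in the sense of \cite{ADS}, with the same synchrony. Our results describe all nontrivial equilibria near the origin, so they also show that there are no other local branches.

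\section{Steady-state bifurcations at a simple eigenvalue}\label{sec:simple}

In this section the number $n$ of cells is arbitrary. The following result includes \cite[Theorem~3.1]{ADS}.

\begin{thm}\label{thm:simple}
Let $\Delta$ be a synchrony subspace, and suppose that $0$ is an algebraically simple eigenvalue of $J|_\Delta$ for generic $f\in\V_\mu$. Let $v$ span the kernel of $J|_\Delta$, and let $w$ be the linear form on $\Delta$ that vanishes on $J(\Delta)$ and has $w(v)=1$. Then, for generic $f\in\V_\mu$, the nontrivial equilibria in $\Delta$ near the origin form one bifurcation curve, parametrized by $s=w(x)$. Its synchrony is the smallest synchrony subspace containing $v$.
\end{thm}

\begin{proof}
\emph{The curve.} Put $Z=J(\Delta)=\ker w$, so that $J$ is invertible on $Z$. Let $J'=\sum_{l=0}^kf_{l\lambda}M_l$. The number $c=w(J'v)$ is generically nonzero, since $f_{0\lambda}$ appears in it with coefficient $1$. As $g(0,\lambda)\equiv0$, the map
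\[
H(s,z,\lambda)=s^{-1}g\bigl(s(v+z),\lambda\bigr),\qquad z\in Z,
\]
extends smoothly to $s=0$. It vanishes at the origin, where its derivative in $(z,\lambda)$ is $L(z,\lambda)=Jz+\lambda J'v$. Since $c\neq0$, this is an isomorphism $Z\times\R\to\Delta$. The Implicit Function Theorem gives a unique solution $(z(s),\Lambda(s))$ of $H=0$, and we set $x(s)=s(v+z(s))$.

Conversely, a nontrivial equilibrium in $\Delta$ satisfies $Jx=o(|x|)$ as $(x,\lambda)\to0$. Writing $x=sv+y$ with $y\in Z$, we get $y=o(|x|)$. Hence $s\ne0$ and $y/s$ is small, so the equilibrium lies on the curve.

\emph{Its synchrony.} A synchrony subspace that does not contain $v$ does not contain $x(s)$ for small $s\ne0$. If a synchrony subspace $\Delta'\subseteq\Delta$ contains $v$, the construction can be carried out inside $\Delta'$, and by uniqueness $x(s)\in\Delta'$.

\emph{$\Lambda$ is not flat.} The polynomial $t\prod_{v_i\ne0}(1-t/v_i)=t+\sum_{r=2}^{n+1}p_rt^r$ vanishes at every coordinate of $v$. So $v+\sum_rp_rv^r=0$, where powers are componentwise. Applying $w$, we find $r\in\{2,\dots,n+1\}$ with $w(v^r)\ne0$.

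Replace $f$ by $f+\varepsilon u_0^r$. This preserves $\V_\mu$, $J$ and $J'$, and adds $\varepsilon s^{r-1}(v+z)^r$ to $H$. The solution $(z(s),\Lambda(s))$ therefore changes by $-\varepsilon s^{r-1}L^{-1}v^r+O(s^r)$. In particular, the coefficient of $s^{r-1}$ in $\Lambda$ changes by $-\varepsilon\,w(v^r)/c$. Hence the condition $(\Lambda'(0),\dots,\Lambda^{(n)}(0))\ne0$ is dense. It is also open, because $v$ and $w$ can be chosen locally continuous in $J$, and these derivatives then depend continuously on the Taylor polynomial of $f$ of degree $n+1$.
\end{proof}

\section{Steady-state bifurcations for three-cell networks}\label{sec:three}

From now on $\Nw$ is a connected network with three cells and any number of asymmetric inputs.

\subsection{Eigenvalue structure}

Let $S$ and $S_l$ be the maps induced by $J$ and $M_l$ on the two-dimensional space $\R^3/\Delta_0$. The eigenvalues of $J$ are $\upsilon$ and the two eigenvalues $\mu_1,\mu_2$ of $S$. Put
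\[
Q=(\mu_1-\mu_2)^2=2\tr(S^2)-(\tr S)^2 .
\]
If there is a synchrony plane $\Delta$, we take $\mu_1$ to be the eigenvalue of $S$ on the invariant line $\Delta/\Delta_0$. Then $\mu_1$ and $\mu_2$ are real linear forms, and $Q\ge0$. Otherwise we take $\mu_{1,2}=(\tr S\pm\sqrt Q)/2$.

Let $T(\sigma)$ be the number of fixed points of $\sigma$, minus one. The trace of an adjacency matrix counts fixed points, so $\tr S_l=T(\sigma_l)$ and $\tr(S_lS_m)=T(\sigma_l\circ\sigma_m)$. Since $Q$ does not depend on $f_0$, we obtain
\begin{equation}\label{eq:Q}
Q=\sum_{l,m=1}^kq(\sigma_l,\sigma_m)f_lf_m,\qquad q(\sigma,\tau)=2T(\sigma\circ\tau)-T(\sigma)T(\tau).
\end{equation}
Up to renumbering the cells, there are six maps other than the identity:
\begin{equation}\label{eq:six}
\begin{array}{c|cccccc}
\sigma&111&112&113&211&132&231\\ \hline
q(\sigma,\sigma)&0&0&1&1&4&-3
\end{array}
\end{equation}
Maps of the first, second and last kinds are called \emph{constants}, \emph{chains} and \emph{cycles}. A constant has $S_l=0$ and does not contribute to $Q$.

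\begin{lemma}\label{lem:chain}
If $112$ is an input, then either $\Delta_3$ is a synchrony plane or $Q$ takes both signs.
\end{lemma}

\begin{proof}
Say $\sigma_1=112$. The map $\sigma_1\circ\sigma_m$ fixes $1$ if and only if $\sigma_m(1)\ne3$, fixes $2$ if and only if $\sigma_m(2)=3$, and does not fix $3$. So $q(\sigma_1,\sigma_m)=2T(\sigma_1\circ\sigma_m)$ vanishes exactly when $\sigma_m(1)$ and $\sigma_m(2)$ are both equal to $3$ or both different from $3$. By \eqref{eq:plane}, this means that $\sigma_m$ preserves $\Delta_3$. If that fails for some $m$, then $Q$ contains the monomial $f_1f_m$ but not $f_1^2$, and so it takes both signs.
\end{proof}

\begin{prop}\label{prop:types}
Either $J$ has three distinct eigenvalues for all $(f_1,\dots,f_k)$ in an open dense set, or, after renumbering the cells, the set $\Sigma$ of inputs is of one of the following types:
\[
\begin{array}{ll}
\textup{I.}&\Sigma=\{121,122\};\\
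\textup{II.}&\Sigma\subseteq\{111,222,333\};\\
\textup{III.}&112\in\Sigma\subseteq\{111,222,333,112,221\}.
\end{array}
\]
\end{prop}

\begin{proof}
The eigenvalues are distinct wherever $Q$ and $\det(S-\upsilon\Id)$ are both nonzero. These are polynomials in $f_1,\dots,f_k$, so we may assume that one of them vanishes identically.

Suppose that $Q\equiv0$. By \eqref{eq:six}, every input is a constant or a chain. If there is no chain, we have type II. Otherwise we may assume that $112$ is an input. By Lemma~\ref{lem:chain}, every input preserves $\Delta_3$. The only chains that do so are $112$ and $221$, and we have type III.

Suppose that $\det(S-\upsilon\Id)\equiv0$. Taking $f_1=\dots=f_k=1$, we find $x\notin\Delta_0$ and $a\in\R$ such that
\[
\sum_{l=1}^k\bigl(x_{\sigma_l(i)}-x_i\bigr)=a\qquad(i=1,2,3).
\]
A cell where $x$ is largest gives $a\le0$, and a cell where $x$ is smallest gives $a\ge0$. So $a=0$, and every input maps each of these two sets of cells into itself. The two sets are disjoint, and by connectedness they do not cover the network. Hence they are single cells, say $1$ and $2$, fixed by all the inputs. Each input is then $121$ or $122$, and by connectedness both occur.
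\end{proof}

\subsection{Lattice structures}\label{sec:lattice}

The synchrony planes and the eigenvalues of the three types can now be read off from \eqref{eq:plane} and from the inputs.

In type I the only synchrony plane is $\Delta_3$. The matrix $J$ is triangular with diagonal $(\upsilon,\upsilon,f_0)$, and $(0,0,1)\in\Delta_3$ is an eigenvector for $f_0$.

In type II all three planes are synchrony planes, and $S=f_0\Id$.

In type III the only synchrony plane is $\Delta_3$. The inputs $112$ and $221$ induce opposite maps $\pm K$ on $\R^3/\Delta_0$, where $K\ne0$ and $K^2=0$. Hence
\begin{equation}\label{eq:delta}
S=f_0\Id+\delta K,\qquad \delta=\sum_{\sigma_l=112}f_l-\sum_{\sigma_l=221}f_l,
\end{equation}
and the double eigenvalue $f_0$ is generically defective.

Any other network is said to be of \emph{type} $\mathrm S_j$, where $j$ is its number of synchrony planes. Its eigenvalues are generically simple. Three invariant lines would force $S$ to be scalar, so $j\le2$. If $j=2$, then $\mu_1$ and $\mu_2$ are the eigenvalues of $S$ on the two invariant lines. If $j=0$, whether they are real depends on the sign of $Q$.

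\begin{lemma}\label{lem:sign}
Let $\Nw$ be of type $\mathrm S_0$. If every input is a constant or a cycle, then $Q\le0$. Otherwise $Q$ takes positive values, and it takes both signs if some input is a chain or a cycle.
\end{lemma}

\begin{proof}
Since $q(231,312)=3$, in the first case $Q=-3\bigl(\sum_{\sigma_l=231}f_l-\sum_{\sigma_l=312}f_l\bigr)^2$. If some input is a chain, $Q$ takes both signs by Lemma~\ref{lem:chain}. In the remaining case, some input has $q(\sigma,\sigma)>0$ by \eqref{eq:six}, and any cycle has $q(\sigma,\sigma)<0$.
\end{proof}

\subsection{Bifurcation diagrams}

\begin{thm}\label{thm:main}
Let $\Nw$ be a connected three-cell network with any number of asymmetric inputs. Let $\mu$ be one of $\upsilon,\mu_1,\mu_2$, and let $f\in\V_\mu$ be generic. Then the nontrivial equilibria near the origin form finitely many bifurcation curves, whose synchronies are listed in Table~\ref{tab:main}, one entry for each curve.
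\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
Type&Synchrony planes&$\upsilon=0$&Other bifurcation conditions\\ \hline
I&$\Delta_3$&$\Delta_0,\ \R^3,\ \R^3$&$f_0=0$:\ \ $\Delta_3$\\
II&$\Delta_1,\Delta_2,\Delta_3$&$\Delta_0$&$f_0=0$:\ \ $\Delta_1,\ \Delta_2,\ \Delta_3$\\
III&$\Delta_3$&$\Delta_0$&$f_0=0$:\ \ $\Delta_3,\ \R^3$\\ \hline
$\mathrm S_2$&$\Delta,\Delta'$&$\Delta_0$&$\mu_1=0$:\ \ $\Delta$;\qquad $\mu_2=0$:\ \ $\Delta'$\\
$\mathrm S_1$&$\Delta$&$\Delta_0$&$\mu_1=0$:\ \ $\Delta$;\qquad $\mu_2=0$:\ \ $\R^3$\\
$\mathrm S_0$, where $Q>0$&none&$\Delta_0$&$\mu_1=0$:\ \ $\R^3$;\qquad $\mu_2=0$:\ \ $\R^3$\\
$\mathrm S_0$, where $Q<0$&none&$\Delta_0$&none ($\mu_1,\mu_2$ are not real)\\ \hline
\end{tabular}
\medskip
\caption{Bifurcation diagrams of the connected three-cell networks.}
\label{tab:main}
\end{table}

\begin{proof}
When $\mu$ is generically simple, we apply Theorem~\ref{thm:simple} to $\R^3$. There is one curve. Its synchrony is $\Delta_0$ if $\mu=\upsilon$, a synchrony plane if $\mu\ne\upsilon$ is an eigenvalue on that plane, and $\R^3$ otherwise. By Section~\ref{sec:lattice}, this gives all the entries of the table except the three that correspond to double eigenvalues. In those three cases we assume the generic condition $\upsilon-f_0=f_1+\dots+f_k\ne0$.

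\smallskip\noindent
(i) \emph{Type I with $\upsilon=0$.} The first two equations are $\psi(x_1,\lambda)=\psi(x_2,\lambda)=0$, where $\psi(t,\lambda)=f(t;t,\dots,t;\lambda)$. Generically $\psi_{t\lambda}$ and $\psi_{tt}$ are nonzero at the origin. Dividing $\psi$ by $t$, we see that its zeros with $t\ne0$ lie on a curve $\lambda=\Lambda(t)$ with $\Lambda'(0)\ne0$. So there is at most one such zero for each $\lambda$. As $\partial g_3/\partial x_3=f_0\ne0$ at the origin, the third equation determines $x_3$ as a smooth function of $(x_1,x_2,\lambda)$. If $x_1=x_2$ is a zero of $\psi$, then $x_3=x_1$ is its solution. We thus have exactly three curves, given by $\lambda=\Lambda(s)$ and
\[
(x_1,x_2)=(s,s),\quad(s,0),\quad(0,s).
\]
The first lies in $\Delta_0$. The other two lie outside the only synchrony plane $\Delta_3$, so they have synchrony $\R^3$.

\smallskip
In the two remaining cases $f_0=0$ and $\upsilon\ne0$. On each synchrony plane, $J$ has the eigenvalues $0$ and $\upsilon$. By Theorem~\ref{thm:simple}, each such plane contains exactly one curve, whose synchrony is that plane. It remains to find the equilibria outside the synchrony planes. Cells $1$ and $2$ receive the same inputs $y=(x_{\sigma_1(1)},\dots,x_{\sigma_k(1)})$, so
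\[
g_1=\phi(x_1),\qquad g_2=\phi(x_2),\qquad\text{where}\quad\phi(t)=f(t;y;\lambda).
\]
We assume $f_{00}\ne0$. Then $\phi''$ has no zero on a fixed interval around $0$, for all small $(x,\lambda)$.

\smallskip\noindent
(ii) \emph{Type II with $f_0=0$.} Here $g_3=\phi(x_3)$ as well. By Rolle's Theorem, $\phi$ has at most two zeros in that interval. So every equilibrium near the origin has two equal coordinates, and lies in a synchrony plane.

\smallskip\noindent
(iii) \emph{Type III with $f_0=0$.} We also assume $f_{0\lambda}\ne0$ and $\delta\ne0$, with $\delta$ as in \eqref{eq:delta}. Write $g_1-g_2=(x_1-x_2)h$, where
\[
h(x,\lambda)=\int_0^1\phi'\bigl(x_2+t(x_1-x_2)\bigr)\,dt
\]
is the divided difference of $\phi$ at $x_1,x_2$. Every equilibrium outside $\Delta_3$ solves $g_1=g_3=h=0$, and every solution of this system is an equilibrium. The functions $g_1$, $g_3-g_1$ and $h$ vanish at the origin, and their linear parts are
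\begin{equation}\label{eq:lin}
\sum_{l\ge1}f_lx_{\sigma_l(1)},\qquad\delta\,(x_2-x_1),\qquad f_{0\lambda}\lambda+f_{00}\frac{x_1+x_2}{2}+\sum_{l\ge1}f_{0l}\,x_{\sigma_l(1)}.
\end{equation}
The first two vanish exactly when $x$ is a multiple of $v=(\gamma,\gamma,\gamma-\upsilon)$, where $\gamma=\sum_{\sigma_l=333}f_l$. The vanishing of the third then determines $\lambda$. By the Implicit Function Theorem, the solutions form one smooth curve $(x(s),\Lambda(s))$, with $x(s)=sv+O(s^2)$.

We show that this curve leaves $\Delta_3$. Along it $\phi(x_1)=0$ and $h=0$, so the linear interpolant of $\phi$ at $x_1,x_2$ is zero. The remainder formula, which also holds when $x_1=x_2$, gives
\[
\phi(x_3)=\tfrac12\bigl(f_{00}+o(1)\bigr)(x_3-x_1)(x_3-x_2)=\tfrac12f_{00}\upsilon^2s^2+o(s^2).
\]
The inputs of cell $3$ differ from $y$ by $x_2-x_1$ in the positions where $\sigma_l=112$, by $x_1-x_2$ where $\sigma_l=221$, and nowhere else. So, by the Mean Value Theorem, $0=g_3=\phi(x_3)+(\delta+o(1))(x_2-x_1)$. Therefore
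\begin{equation}\label{eq:split}
x_1-x_2=\frac{f_{00}\upsilon^2}{2\delta}\,s^2+o(s^2),
\end{equation}
and $x(s)\notin\Delta_3$ for small $s\ne0$.

Finally, we show that $\Lambda$ is not flat. If $333$ is an input, then generically $\gamma\ne0$. By \eqref{eq:lin}, $-f_{0\lambda}\Lambda'(0)=f_{00}\gamma+\sum_{l\ge1}f_{0l}v_{\sigma_l(1)}$, and this is generically nonzero. If $333$ is not an input, then cells $1$ and $2$ form a two-cell network on their own. Its Jacobian has two equal rows, with sum $\upsilon\ne0$. So Theorem~\ref{thm:simple} applies to it, with $w$ a multiple of $x_1-x_2$, and its nontrivial equilibria satisfy $\lambda=\widehat\Lambda(x_1-x_2)$ with $\widehat\Lambda$ not flat. By \eqref{eq:split}, $\Lambda(s)=\widehat\Lambda(x_1(s)-x_2(s))$ is not flat either. In both cases we have one bifurcation curve with synchrony $\R^3$.
\end{proof}

\begin{rem}
The rows of Table~\ref{tab:main} are seven of the eight diagrams in \cite[Theorem~4.6]{ADS}. The eighth belongs to the lattice with a defective eigenvalue and no synchrony plane. By Proposition~\ref{prop:types}, no network has that lattice. \hfill$\Diamond$
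\end{rem}

\section{Case study: the minimal networks with one, two or six inputs}\label{sec:case}

Table~\ref{tab:names} gives the inputs named in \cite{ADS20,ADS} as words, grouped by the planes that they preserve according to \eqref{eq:plane}. The networks with one input are $\mathsf A=\nm A1$, $\mathsf C=\nm C1$, $\mathsf D=\nm D1$ and $\mathsf F=\nm F1$. The $48$ networks with two inputs are written as pairs. The network $\Nw_6$ with six inputs consists of the three constants and the chains $112$, $322$, $313$. All $53$ networks appear in Table~\ref{tab:case}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
Planes preserved&Inputs\\ \hline
none&$\nm A1=312$,\ \ $\nm A2=231$\\
$\Delta_1$&$\nm B1=132$,\ \ $\nm D6=233$\\
$\Delta_2$&$\nm B2=321$,\ \ $\nm D2=131$,\ \ $\nm D5=313$\\
$\Delta_3$&$\nm B3=213$,\ \ $\nm D1=112$,\ \ $\nm D4=221$\\
$\Delta_1,\Delta_2$&$\nm E4=133$,\ \ $\nm F3=232$,\ \ $\nm F6=311$\\
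$\Delta_1,\Delta_3$&$\nm E3=122$,\ \ $\nm F1=211$,\ \ $\nm F4=332$\\
$\Delta_2,\Delta_3$&$\nm E1=121$,\ \ $\nm E6=113$,\ \ $\nm F2=212$,\ \ $\nm F5=331$\\
all&$\nm C1=111$,\ \ $\nm C2=222$\\ \hline
\end{tabular}
\medskip
\caption{Names of the inputs. The letters $\mathsf A$, $\mathsf C$ and $\mathsf D$ stand for cycles, constants and chains.}
\label{tab:names}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|>{\raggedright\arraybackslash}p{0.62\textwidth}|}
\hline
Row&Type&Networks\\ \hline
1&I&\pr E6E4\\ \hline
2&II&$\mathsf C$, \pr C1C2\\ \hline
3&III&$\mathsf D$, \pr C1D1, \pr C1D4, \pr C1D6, \pr D1D4\\ \hline
4&$\mathrm S_2$&$\mathsf F$, \pr C1E3, \pr C1E6, \pr C1F1, \pr C1F2, \pr C1F3, \pr E6F5, \pr F1F4\\ \hline
5&$\mathrm S_1$&\pr B1F1, \pr C1B1, \pr C1B3, \pr D1B3, \pr D1E1, \pr D1E6, \pr D1F1, \pr D1F2, \pr D1F4, \pr D1F5, \pr E6F3, \pr E6F4, \pr E6F6, \pr F1F2, \pr F1F3, \pr F1F6\\ \hline
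6&$\mathrm S_0$, $Q\ge0$&\pr E6B1, \pr B1F2, \pr B1B3\\ \hline
7&$\mathrm S_0$, $Q\le0$&$\mathsf A$, \pr C1A2, \pr A2A1\\ \hline
8&$\mathrm S_0$, both signs&$\Nw_6$, \pr D1A1, \pr D1A2, \pr D1B1, \pr D1B2, \pr D1D2, \pr D1D5, \pr D1D6, \pr D1E4, \pr D1F3, \pr D1F6, \pr B1A2, \pr E6A2, \pr F1A1, \pr F1A2\\ \hline
\end{tabular}
\medskip
\caption{The minimal connected three-cell networks with one, two or six inputs.}
\label{tab:case}
\end{table}

\begin{thm}[{\cite[Theorem~5.6]{ADS}}]\label{thm:case}
Each network in Table~\ref{tab:case} has the bifurcation diagram that Table~\ref{tab:main} assigns to its type. In particular, every synchrony subspace other than $\R^3$ supports a branch for generic $f$ satisfying the appropriate bifurcation condition. The space $\R^3$ does so in rows $1$, $3$, $5$ and $6$, and does not in rows $2$, $4$ and $7$. In row $8$ it does so on the nonempty open set $Q>0$, and does not on the nonempty open set $Q<0$.
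\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we only have to confirm the types. The synchrony planes of a network are those preserved by all its inputs, and are read from Table~\ref{tab:names}. The network $\Nw_6$ has none, because $112$ and $313$ preserve no common plane. Comparing the inputs with the lists in Proposition~\ref{prop:types} picks out rows $1$--$3$. The number of planes then separates row $4$, row $5$ and rows $6$--$8$.

Lemma~\ref{lem:sign} gives the sign of $Q$ in rows $7$ and $8$. In row $7$ there are only constants and cycles. In row $8$ every network has a chain, or has a cycle together with an input named $\mathsf B$, $\mathsf E$ or $\mathsf F$. For the three networks in row $6$, formula \eqref{eq:Q} gives, respectively,
\[
Q=f_1^2+4f_2^2,\qquad Q=4f_1^2+f_2^2,\qquad Q=4(f_1^2-f_1f_2+f_2^2),
\]
and these forms are positive definite.
\end{proof}

\begin{rem}
For $\Nw_6$, the summary table of \cite{ADS} displays only the diagram with real eigenvalues. That diagram holds on an open set, as the statement of \cite[Theorem~5.6]{ADS} says. Theorem~\ref{thm:case} identifies this set as $Q>0$. \hfill$\Diamond$
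\end{rem}

\section{Conclusions}

The generic steady-state bifurcations of a connected three-cell network with asymmetric inputs can be read from its input maps. Apart from three explicit families, the eigenvalues are generically simple, and the diagram depends only on the synchrony planes and on the sign of the quadratic form \eqref{eq:Q}. Within the three families, the structure that forces a double eigenvalue also makes the equations easy to solve. The number of inputs plays no role. Since the restriction of a coupled cell system to a synchrony subspace is a coupled cell system for the quotient network \cite{GST05}, Theorem~\ref{thm:main} also describes the branches inside any three-dimensional synchrony subspace of a larger connected network.

\begin{thebibliography}{99}

\bibitem{ADS19}
M.~Aguiar, A.~Dias and P.~Soares, The steady-state lifting bifurcation problem associated with the valency on networks, \emph{Physica D} \textbf{390} (2019), 36--46.

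\bibitem{ADS20}
M.~Aguiar, A.~Dias and P.~Soares, Classification of networks with asymmetric inputs, arXiv:2001.00389.

\bibitem{ADS}
M.~Aguiar, A.~Dias and P.~Soares, Towards a classification of steady-state bifurcations for networks with asymmetric inputs, arXiv:2005.12602.

\bibitem{CR71}
M.~G. Crandall and P.~H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} \textbf{8} (1971), 321--340.

\bibitem{F04}
M.~Field, Combinatorial dynamics, \emph{Dyn. Syst.} \textbf{19} (2004), 217--243.

\bibitem{GST05}
M.~Golubitsky, I.~Stewart and A.~T\"or\"ok, Patterns of synchrony in coupled cell networks with multiple arrows, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{4} (2005), 78--100.

\bibitem{LG06}
M.~C.~A. Leite and M.~Golubitsky, Homogeneous three-cell networks, \emph{Nonlinearity} \textbf{19} (2006), 2313--2363.

\bibitem{NRS17}
E.~Nijholt, B.~Rink and J.~Sanders, Center manifolds of coupled cell networks, \emph{SIAM J. Math. Anal.} \textbf{49} (2017), 4117--4148; arXiv:1603.08888.

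\bibitem{RS14}
B.~Rink and J.~Sanders, Coupled cell networks and their hidden symmetries, \emph{SIAM J. Math. Anal.} \textbf{46} (2014), 1577--1609.

\bibitem{S17}
P.~Soares, Synchrony branching lemma for regular networks, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{16} (2017), 1869--1892; arXiv:1712.01590.

\bibitem{SG11}
I.~Stewart and M.~Golubitsky, Synchrony-breaking bifurcation at a simple real eigenvalue for regular networks 1: 1-dimensional cells, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{10} (2011), 1404--1442.

\bibitem{SGP03}
I.~Stewart, M.~Golubitsky and M.~Pivato, Symmetry groupoids and patterns of synchrony in coupled cell networks, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{2} (2003), 609--646.

\end{thebibliography}

\end{document}
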